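\documentclass[prl,onecolumn,showpacs]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\tZ}{\tilde Z}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Dark solitons and the relaxation of a density notch in the large 1D Bose gas: an analytic solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve analytically the large-system dynamics of the density notch formed by superposing one-hole excitations of $N$ repulsive bosons in one dimension. At any fixed finite coupling $\gamma$ the notch disappears in the thermodynamic limit: its depth is $O((\ln N)^{-1/2})$ for every superposition. For equal weights we obtain its full space-time profile. For $\gamma\to0$ with $\ln N\gg(\ln\gamma)^2$ we derive the density of the classical dark soliton from the Bethe ansatz. It is blurred by a Gaussian whose variance is proportional to $\sqrt\gamma\ln N$. A Gaussian wave packet gives a single soliton. Equal weights give a momentum average of solitons, which establishes the infinite-line form of a recent conjecture in the sense of weak convergence.
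\end{abstract}
\pacs{03.75.Kk,03.75.Lm}
\maketitle

A classical soliton sits at a definite place, while a momentum eigenstate on a ring has a flat density. A quantum soliton must therefore be a superposition of eigenstates. For attractive bosons the bright soliton was derived analytically in this way \cite{Wadati}. The repulsive case is harder. There the localized object is a hole in a gapless medium, and changing its momentum rearranges all the particles.

Sato, Kanamoto, Kaminishi, and Deguchi found that the equal-weight superposition of one-hole (type II) excitations has a density notch \cite{Sato,Sato2}. In their numerical solution for up to $1000$ particles, the notch resembles a dark soliton at weak coupling and relaxes to a flat profile. Gaussian weights \cite{SB,KMM} and multi-hole packets \cite{SVC} have since been studied. Recently Kaneko, Motegi, and Sato conjectured that the equal-weight state tends to a momentum average of classical solitons on a ring of fixed size in healing lengths, and they evaluated this average on the infinite line \cite{KMS}. In all these works the quantum density at finite nonzero coupling is evaluated numerically.

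In this Letter, we determine the density profile analytically for large systems. We first obtain the asymptotic form factor between two one-hole states at arbitrary coupling. It shows that no superposition of these states keeps a notch in the thermodynamic limit, and it gives the law of relaxation. We then evaluate it at weak coupling and derive the dark soliton, together with the condition $\sqrt\gamma\ln N\to0$ under which the soliton is sharp.

Let us consider the Lieb-Liniger Hamiltonian \cite{LL}
\begin{align}
{\cal H}=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2c\sum_{j<m}\delta(x_j-x_m),\qquad c>0,
\end{align}
on a ring of length $L$. We put $n=N/L$, $\gamma=c/n$, and $\ell_c=1/\sqrt{cn}$. A dark soliton of the Gross-Pitaevskii equation with velocity $2\beta/\ell_c$ has the density $n[1-(1-\beta^2)\sech^2(\sqrt{1-\beta^2}\,x/\ell_c)]$. Its dispersion relation agrees with the type II branch as $\gamma\to0$ \cite{IT}.

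The large-$L$ behavior of form factors between the ground state and particle-hole states at fixed coupling is known \cite{Slavnov,KKMST,Kozlowski,Shashi}. The power law and the Barnes functions below are of the kind found there, and we borrow from Ref.~\cite{KKMST} the treatment of singular products through counting functions. The appearance of the dressed charge at small momentum transfer is also known \cite{DP}. For our purpose we need in addition a bound valid for all pairs of holes, and a determinant that can be controlled and evaluated as $\gamma\to0$.

The quasimomenta satisfy $Lk_j+\sum_m\theta(k_j-k_m)=2\pi I_j$ with $\theta(u)=2\arctan(u/c)$. We write $K=\theta'$ and $J_a=a-(N-1)/2$. For $0\le p<N$, the type II state $|P\ket$ has momentum $P=2\pi p/L$ and energy $E_p$. Its Bethe quantum numbers are $J_0,\dots,J_N$ with $J_h$ omitted, where $h=N-p$. In a normalized state $\sum_p\phi_p|P\ket$ the density at position $L/2+x$ and time $t$ is
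\begin{align}
\rho(x,t)=n-\frac1L\sum_{p\ne p'}\phi_{p'}^*\phi_p\,f_{pp'}\,e^{i(P-P')x-i(E_p-E_{p'})t},
\qquad f_{pp'}=-(-1)^{p-p'}L\bra P'|\hat\rho(0)|P\ket .
\label{rho}
\end{align}
We use the phases of Ref.~\cite{Sato}, for which $f_{pp'}$ is real and symmetric. The state $|X\ket$ of that paper has $\phi_p=N^{-1/2}$.

Let us introduce the functions in which the results are expressed. For real $u$ and $w$ we define
\begin{align}
2\pi R(u,w)=K(u-w)+\int_{-Q}^QK(u-s)R(s,w)\,ds,\qquad
({\cal U}g)(u)=g(u)+\int_{-Q}^QR(u,w)g(w)\,dw .
\label{R}
\end{align}
The kernel $R$ is positive and symmetric. We put $\xi={\cal U}1$, $\eta={\cal U}(2u)$, $v=\eta/\xi$, and $R_\pm(u)=R(u,\pm Q)$, and we fix $Q$ by $\int_{-Q}^Q\xi=2\pi n$. A hole of rapidity $\la$ has momentum $P(\la)=\int_\la^Q\xi$ and velocity $v(\la)$. For the rapidities $\la<\la'$ that correspond to $P>P'$ we set
\begin{align}
F(u)=\int_\la^{\la'}R(u,w)\,dw,\qquad F_\pm=F(\pm Q),\qquad \alpha=\tfrac12(F_+^2+F_-^2).
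\end{align}
Let $H(u)$ and $H_o(u)$ be the principal values of $\int F(w)\,dw/(w-u)$ over $|w|<Q$ and $|w|>Q$, respectively. Let $D_+=\det(1-T)$ be the Fredholm determinant on $[-Q,Q]$ with kernel
\begin{align}
T(w,w')=\frac{\sin\pi F(w)}{\pi}\int_{|u|>Q}e^{H(w)-H(u)}\frac{R(u,w')}{w-u}\,du ,
\label{T}
\end{align}
and let $D_-$ be the same determinant with $(F,H)$ replaced by $(-F,-H)$. With the Barnes function $G_B$ we define
\begin{align}
{\cal B}&=\prod_\pm G_B(1+F_\pm)G_B(1-F_\pm),\qquad
{\cal J}=\lim_{\epsilon\to0}\Big[\int_{|u|<Q-\epsilon}\!du\int_{|w|>Q}\!dw\,\frac{F(u)F(w)}{(u-w)^2}+2\alpha\ln\epsilon\Big],\nonumber\\
A&=\operatorname{sgn}(D_+)\Big(\frac{P-P'}{\la-\la'}\Big)^2e^{H(\la')-H(\la)}
\Big[\frac{|D_+D_-|\,{\cal B}\,e^{-\cal J}}{\xi(\la)\xi(\la')}\Big]^{1/2}.
\label{A}
\end{align}
We shall prove the following three statements.

(I) {\it Fix $n$ and $0<\gamma<\infty$, and put ${\cal L}=L\xi(Q)/2\pi$. Uniformly in $p\ne p'$,}
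\begin{align}
f_{pp'}&={\cal L}^{-\alpha}\big[A+O(N^{-1/8})\big]&&\text{if } F_\pm\le\tfrac12\text{ and }\sqrt N\le p,p'\le N-\sqrt N,\label{asym}\\
f_{pp'}^2&=O\big(N^{-\min(F_+^2,2/9)-\min(F_-^2,2/9)}\big)&&\text{in all cases.}\label{bound}
\end{align}
Suppose that in Eq.~(\ref{rho}) we keep only the pairs covered by Eq.~(\ref{asym}) and replace $f_{pp'}$ by $A{\cal L}^{-\alpha}$. The matrix $f/L$ then changes by $O(N^{-1/9})$ in the Hilbert-Schmidt norm. Thus (I) gives the density of every superposition, at every position and time, to this accuracy.

(II) {\it Fix $n$ and $0<\gamma<\infty$, and put $l_N=\sqrt{\ln N}$. Then $|\rho(x,t)-n|\le C/l_N$ for all $\phi$, $x$, and $t$. For the state $|X\ket$,}
\begin{align}
l_N\big[\rho(l_Ny,l_N\tau)-n\big]\to-\int_0^{2\pi n}\frac{dP}{2\pi n}\,\frac{\xi}{\sqrt{2\pi s^2}}\,e^{-(y-v\tau)^2/2s^2},
\qquad s^2=\frac{R_+^2+R_-^2}{\xi^2},
\label{profile}
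\end{align}
{\it where $\xi$, $v$, and $s$ are taken at the rapidity with momentum $P$.}

(III) {\it Let $\gamma\to0$ with $\ln N/(\ln\gamma)^2\to\infty$ and $\sqrt\gamma\ln N\to\sigma\in[0,\infty]$. Put}
\begin{align}
\Sigma_\beta(y)=(1-\beta^2)\big\bra\sech^2\big(\sqrt{1-\beta^2}\,y+g\big)\big\ket,\qquad
\bra g^2\ket=\frac{\sigma}{8\pi}\,\frac{1+\beta^2}{1-\beta^2},
\label{Sigma}
\end{align}
{\it where the average is over a centered Gaussian variable $g$, and $\Sigma_\beta=0$ if $\sigma=\infty$. For the state $|X\ket$,}
\begin{align}
\frac{\rho(\ell_cy,\ell_c^2\tau)}n\to1-\frac2\pi\int_{-1}^1\sqrt{1-\beta^2}\;\Sigma_\beta(y-2\beta\tau)\,d\beta .
\label{average}
\end{align}
{\it For $\phi_p\propto\exp[-(P-P(\beta Q))^2/4\Delta^2]$ with fixed $|\beta|<1$ and $1/\ell_c\ll\Delta\ll n$, and for times $|t|\ll1/(c\Delta)$,}
\begin{align}
\rho\big(\ell_cy+v(\beta Q)t,\,t\big)/n\to1-\Sigma_\beta(y),\qquad \ell_c\,v(\beta Q)\to2\beta .
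\label{single}
\end{align}
{\it The densities converge after integration against any continuous function of $y$ with compact support.}

For $\sigma=0$, Eq.~(\ref{single}) is the classical dark soliton and Eq.~(\ref{average}) is the infinite-line average of Ref.~\cite{KMS}. The blurring comes from the factor ${\cal L}^{-\alpha}$, an orthogonality catastrophe \cite{Anderson} between holes of different momenta. It implies that the intrinsic soliton width of Ref.~\cite{SB} depends on the system size. The dependence is weak: inserting $\gamma=0.01$ and $N=1000$ in Eq.~(\ref{Sigma}) gives $\bra g^2\ket\approx0.03$ at $\beta=0$.

Let us now derive (I), beginning with the quasimomenta. From here on we choose the unit of length so that $c=1$, and we write $d(u)$ for the distance from $u$ to $\{\pm Q\}$. We move the hole continuously by solving
\begin{align}
Z_\nu(k_a)=2\pi J_a\quad(0\le a\le N),\qquad Z_\nu(u)=Lu+\sum_{a=0}^N\theta(u-k_a)-\theta(u-\nu).
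\label{count}
\end{align}
For $L>4$ the Jacobian is symmetric and bounded below by $L/2$, so the solution is unique and smooth in $\nu$ \cite{Yang}. The state $|P\ket$ corresponds to the value $\nu=\mu$ at which $k_h=\mu$. The $k_a$ are bounded because $|\theta|<\pi$. Moreover $Z_\nu'\ge L/2$, and the derivatives of $Z_\nu/L$ are bounded. Hence
\begin{align}
\sum_a\frac{2\pi g(k_a)}{Z'_\nu(k_a)}=\int_{k_0}^{k_N}g(u)\,du+O(1/N)
\label{Riemann}
\end{align}
for smooth $g$. It follows that $Z'_\nu/L$ solves the integral equation for $\xi$ on $[k_0,k_N]$ up to $O(1/N)$, and $K/2\pi$ is a contraction on this interval. The integral of the solution grows with the length of the interval at a rate of at least one. Thus $Z_\nu(k_N)-Z_\nu(k_0)=2\pi N$ gives $k_N-k_0=2Q+O(1/N)$. Summing Eq.~(\ref{count}) gives $\sum_ak_a=O(1)$, and Eq.~(\ref{Riemann}) then gives $k_0+k_N=O(1/N)$. Therefore $Z'_\nu/L=\xi+O(1/N)$ and $\mu=\la+O(1/N)$.

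We define $R_\nu$ by replacing the integral in the equation for $R$ with the sum in Eq.~(\ref{Riemann}). By the same contraction, $R_\nu-R$ and its $u$ derivatives are $O(N^{-1}(1+u^2)^{-1})$ for bounded $w$. Differentiating Eq.~(\ref{count}), we find
\begin{align}
\partial_\nu Z_\nu(u)=2\pi R_\nu(u,\nu),\qquad \partial_\nu k_a=-2\pi R_\nu(k_a,\nu)/Z'_\nu(k_a).
\label{flow}
\end{align}
The momentum $\sum_ak_a-\nu$ and the energy $\sum_ak_a^2-\nu^2$ thus have derivatives $-\xi(\nu)$ and $-\eta(\nu)$ up to $O(1/N)$. Consequently
\begin{align}
\frac{P-P'}{\mu-\mu'}=\frac{P-P'}{\la-\la'}+O(1/N),\qquad
\frac{E_p-E_{p'}}{P-P'}=\frac1{P-P'}\int_{P'}^Pv\,dP+O(1/N).
\label{energy}
\end{align}
We write $Z,k_a,h,\mu$ for the state $|P\ket$ and $\tZ,k'_a,h',\mu'$ for $|P'\ket$. By Eq.~(\ref{flow}), $F_N:=(\tZ-Z)/2\pi$ equals $F+O(N^{-1}(1+u^2)^{-1})$, together with its derivatives.

We next rewrite the form factor exactly. The indices $j,m$ run over the $N$ true quasimomenta in increasing order, whereas $a,b,l$ include the holes. We put
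\begin{align*}
\Phi(u)=\prod_j\frac{k'_j-u}{k_j-u}=1+\sum_j\frac{r_j}{k_j-u},\qquad
\frac1{\Phi(u)}=1+\sum_j\frac{r'_j}{k'_j-u}.
\end{align*}
For real $u$ we put $V(u)=\Phi(u-i)=|V(u)|e^{i\pi F_N(u)}$ and $W=2\im V$. We may assume that $F_N$ is not an integer at any $k_a$ or $k'_a$. By analyticity this excludes only countably many couplings, and the estimates extend to them by continuity. The formulas of Slavnov and of Gaudin and Korepin \cite{Slavnov,GK}, in the form of Eq.~(5) of Ref.~\cite{Sato}, read
\begin{align}
\bra P'|\hat\rho(0)|P\ket=(P-P')\,\Xi\,\frac{\det{\cal C}\,\det U}{\sqrt{\det G\det\tilde G}} .
\label{Slavnov}
\end{align}
Here ${\cal C}_{jm}=1/(k_j-k'_m)$ and $\Xi=\prod_{j>m}[K(k'_j-k'_m)/K(k_j-k_m)]^{1/2}$. The Gaudin matrix is $G_{jm}=Z'(k_j)\delta_{jm}-K(k_j-k_m)$, and a tilde denotes exchange of the two states. The matrix $U_{jm}=W(k_j)\delta_{jm}+r_j[K(k_j-k_m)-K(k_*-k_m)]$ omits the row and column of the largest quasimomentum $k_*$.

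Partial fractions give $\sum_jr_j=P'-P$ and $\sum_jr_jK(k_j-u)=-W(u)$. Hence the symmetric matrix $B_{jm}=\delta_{jm}W(k_j)/r_j+K(k_j-k_m)$ annihilates $r$, and its adjugate is $\Omega\,rr^T$ for some number $\Omega$. Replacing the last column of $B$ by ones and subtracting the last row from the others, we find $\det U=\Omega(P'-P)\prod_jr_j$. Now we define
\begin{align}
M(u,w)&=2\im\Big[V(u)\Big(\frac1{u-w}-\frac1{u-w-i}\Big)\Big]\nonumber\\
&=\frac{W(u)}{u-w}+\sum_j\frac{K(u-k_j)r_j}{k_j-w}-\Phi(w)K(u-w).
\label{M}
\end{align}
The matrix $M(k_j,k'_m)$ equals $B\operatorname{diag}(r)\,{\cal C}$. Since ${\cal C}r'=(1,\dots,1)^T$, its adjugate is $r'r^T\det{\cal C}\det U/(P'-P)$. The two lines of Eq.~(\ref{M}) also give
\begin{align*}
\sum_mM(u,k'_m)r'_m=-W(u)/\Phi(u),\qquad\sum_jr_jM(k_j,w)=\Phi(w)W(w).
\end{align*}
We border this matrix with the row $u=\mu$ and the column $w=\mu'$, and put them in their natural places at the cost of a sign $(-1)^{p-p'}$. In terms of ${\sf M}=(M(k_a,k'_b))_{a,b=0}^N$ we obtain
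\begin{align}
f_{pp'}=\frac{L(P-P')^2\,\Xi\,\Phi(\mu)\det{\sf M}}{\Phi(\mu')W(\mu)W(\mu')\sqrt{\det G\det\tilde G}} .
\label{border}
\end{align}

To extract the singular part of $\det{\sf M}$, we introduce
\begin{align*}
\Psi(u)&=\prod_{a=0}^N\frac{k'_a-u}{k_a-u}=1+\sum_a\frac{e_a}{k_a-u},&
\frac1{\Psi(u)}&=1+\sum_a\frac{\tilde e_a}{k'_a-u},\\
\om_a&=-\frac{e_aZ'(k_a)}{2\sin\pi F_N(k_a)},&
\tilde\om_a&=\frac{\tilde e_a\tZ'(k'_a)}{2\sin\pi F_N(k'_a)} .
\end{align*}
The Cauchy matrix ${\sf C}_{ab}=2\sin\pi F_N(k_a)/(k_a-k'_b)$ has determinant $\prod_{a>b}\frac{k'_a-k'_b}{k_a-k_b}\prod_aZ'(k_a)/\om_a$. We define ${\cal D}$ and ${\cal N}$ by $\det{\sf M}={\cal D}\det{\sf C}\prod_a|V(k_a)|$ and $\det G={\cal N}\prod_jZ'(k_j)$. We multiply Eq.~(\ref{border}) by the same formula with the states exchanged, and use $\Phi(\mu)/\Phi(\mu')=-e_h\tilde e_{h'}/(\mu-\mu')^2$. This gives
\begin{align}
f_{pp'}^2=\Big(\frac{P-P'}{\mu-\mu'}\Big)^4\frac{L^2\om_h^2\tilde\om_{h'}^2}{Z'(\mu)\tZ'(\mu')}\;\Pi\;\frac{{\cal D}\tilde{\cal D}}{{\cal N}\tilde{\cal N}},
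\qquad\Pi=\prod_{a=0}^N\frac{|V(k_a)|}{|V(k'_a)|\,\om_a\tilde\om_a}.
\label{square}
\end{align}
If all $\om_a$ and $\tilde\om_a$ are positive, Eq.~(\ref{border}) shows that $f_{pp'}$ has the sign of ${\cal D}$.

Let us evaluate the products. We define $k'_b$ for every integer $b$ by $\tZ(k'_b)=2\pi J_b$. We write $Z[u,w]=(Z(u)-Z(w))/(u-w)$ and $S(u)=\sum_a\ln(Z[k_a,u]/\tZ[k'_a,u])$. Identities such as $k'_b-k_a=2\pi(b-a-F_N(k_a))/\tZ[k'_b,k_a]$ give, exactly,
\begin{align}
&\om_a=g_a(F_N(k_a))e^{S(k_a)},\qquad \tilde\om_a=g_a(-F_N(k'_a))e^{-S(k'_a)},\qquad
g_a(F)=\frac{\Gamma(a+1+F)\Gamma(N-a+1-F)}{a!\,(N-a)!},\nonumber\\
&\Psi(k'_b)=e^{S(k'_b)}\prod_{a=0}^N\frac{b-a}{b-a-F_N(k'_b)}\qquad(b<0\text{ or }b>N).
\label{gamma}
\end{align}
By Eq.~(\ref{flow}),
\begin{align*}
-\partial_\nu\ln Z_\nu[k_a,u]=\frac{2\pi}{Z'_\nu(k_a)}\Big[\frac{R_\nu(u,\nu)Z'_\nu(k_a)}{Z_\nu(k_a)-Z_\nu(u)}-\frac{R_\nu(k_a,\nu)}{k_a-u}\Big].
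\end{align*}
The bracket is smooth at $k_a=u$, so Eq.~(\ref{Riemann}) applies. We put $z(u)=1-P(u)/2\pi n$ and $\Lambda=\ln|z/(1-z)|$. Then
\begin{align}
S=-F\Lambda-H+O(1/N)\quad(|u|\le Q+1),\qquad \ln|V|=-H-H_o+O(1/N),
\label{S}
\end{align}
and both relations may be differentiated. The second holds because $\ln V$ is analytic in the lower half plane, vanishes at infinity, and has imaginary part $\pi F_N$ on the real axis.

Suppose that $F_\pm\le1/2$, so that all $\om_a$ and $\tilde\om_a$ are positive. We apply Stirling's formula to Eq.~(\ref{gamma}), and for $|u|>Q+1$ we apply Eq.~(\ref{Riemann}) directly to $\ln\Psi$. At the respective points $u=k_a,k'_a,k'_b$ we find
\begin{align}
\om_a,\ \frac1{\tilde\om_a},\ \Psi(k'_b)\
\begin{cases}=e^{-H(u)}[1+O(N^{-1/2})]&\text{if }d(u)\gtrsim N^{-1/2},\\
\asymp(d(u)+1/N)^{\mp F_\pm}&\text{near }\pm Q.\end{cases}
\label{weights}
\end{align}

We now compute $\ln\Pi$ up to $O(N^{-1/2})$, with all integrals over $[-Q,Q]$. Since $k_a-k'_a=2\pi F(k_a)/Z'(k_a)+O(N^{-2})$, the factors $|V|$ and $e^S$ contribute $\int F(F\Lambda-H_o)'$. Replacing $F_N(k'_a)$ by $F_N(k_a)$ in $g_a$ contributes $-\int FF'\Lambda$. In what remains we use
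\begin{align*}
\ln[\Gamma(a+1+F)\Gamma(a+1-F)/a!^2]=F^2/(a+1)+O((a+1)^{-2}),
\end{align*}
which may be differentiated in $F$. With $F$ frozen at $F_-$, the sum over $a$ is $F_-^2\ln N-\ln[G_B(1+F_-)G_B(1-F_-)]$. Unfreezing $F$ adds $\int(F^2-F_-^2)\,dz/z=-2\int FF'\ln z$. The other edge is treated in the same way. Altogether,
\begin{align}
\ln\Pi=-2\alpha\ln N+\ln{\cal B}+\int\big[(F^2\Lambda)'-FH_o'\big]=\ln\big({\cal B}e^{-\cal J}{\cal L}^{-2\alpha}\big).
\label{Pi}
\end{align}
In the last step we used $\Lambda(\pm(Q-\epsilon))=\mp\ln(\epsilon\,\xi(Q)/2\pi n)+o(1)$.

Let us turn to ${\cal D}$. The Gaudin determinant can be divided out at finite $N$, and this is what makes weak coupling tractable. For all integers $b$ we define ${\sf C}_{ab}$ as above and put ${\sf K}_{bl}=K(k'_b-k'_l)/\tZ'(k'_b)$. The function $\Theta=e^{i(\tZ-2\pi J_0)}$ has modulus less than one in the upper half plane. It vanishes at $k'_l+i$ for $l\ne h'$, and $\Theta(k_a)=e^{2\pi iF_N(k_a)}$. The residues of $\frac{K(u-k'_l)}{k_a-u}\frac{\Theta(u)+1}{\Theta(u)-1}$ sum to zero, which gives
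\begin{align}
{\sf M}_{al}/|V(k_a)|={\sf C}_{al}-\sum_{b\in\mathbb Z}{\sf C}_{ab}{\sf K}_{bl}.
\label{sample}
\end{align}
For $l=h'$ there is an extra term $2\sin\pi F_N(k_a)\operatorname{Re}[\varepsilon/(k_a-\mu'-i)]$ with $\varepsilon=O(e^{-L})$. We express this term and the columns with $b\notin[0,N]$ through the identity
\begin{align}
\frac1{k_a-u}=\sum_{b=0}^N\frac1{k_a-k'_b}\,\frac{\tilde e_b\Psi(u)}{k'_b-u}.
\label{interp}
\end{align}
We obtain ${\cal D}=\det(1-{\sf T})\det(1-{\sf K})$, with indices in $[0,N]$ and
\begin{align}
{\sf T}_{al}=\tilde e_a\Big[\sum_{b\notin[0,N]}\frac{2\pi}{\tZ'(k'_b)}\frac{\Psi(k'_b)R_{\mu'}(k'_b,k'_l)}{k'_a-k'_b}+O(e^{-L})\Big].
\label{Tdisc}
\end{align}
By Cramer's rule, $\tilde{\cal N}/\det(1-{\sf K})=1+2\pi R_{\mu'}(\mu',\mu')/\tZ'(\mu')=1+O(1/N)$.

Equation (\ref{Tdisc}) is a discretization of Eq.~(\ref{T}). We divide $[-Q,Q]$ into $N+1$ cells of equal $\int\xi$, and regard ${\sf T}_{al}$ divided by the length of cell $a$ as a piecewise constant kernel. By Hadamard's inequality the Fredholm series is locally Lipschitz in the norm $\|T\|=\int\sup_{w'}|T(w,w')|\,dw$. By Eq.~(\ref{weights}), the discrete and continuous integrands are both $O(d(w)^{-1/2}d(u)^{-1/2}(1+u^2)^{-1})$. The region where $d(w)$ or $d(u)$ is below $N^{-1/2}$ therefore contributes $O(N^{-1/4})$, and elsewhere the errors are $O(N^{-1/2})$ times this majorant. Hence ${\cal D}/\tilde{\cal N}=D_++O(N^{-1/4})$, and likewise $\tilde{\cal D}/{\cal N}=D_-+O(N^{-1/4})$. Equations (\ref{square}), (\ref{weights}), and (\ref{Pi}) now give ${\cal L}^{2\alpha}f_{pp'}^2=A^2+O(N^{-1/4})$. The signs of $f_{pp'}$ and $A$ can differ only if $D_+=O(N^{-1/4})$. This proves Eq.~(\ref{asym}).

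For the bound (\ref{bound}) we allow any $F_\pm$. The determinant ${\cal N}$ is bounded below, since the matrix $K(k_j-k_m)/Z'(k_j)$ has bounded trace and nonnegative eigenvalues bounded away from one. With $\delta=(h'-h)/N$ we have $0<F_N\le C\delta$ and $N-h,\,h'\ge\delta N$. Thus $\om_h$ and $\tilde\om_{h'}$ are $O(\delta^{-C\delta})=O(1)$. Applying the exchanged form of Eq.~(\ref{interp}) to $1/(k_a-i-k'_b)$ in Eq.~(\ref{M}), we get
\begin{align*}
{\cal D}=\det[\delta_{ab}-{\cal K}(k_a,k_b)w_b],\qquad w_b=\frac{\om_b}{|V(k_b)|Z'(k_b)},\qquad
{\cal K}(u,u')=-2\im\frac{\mu-u+i}{(\mu'-u+i)(u'-u+i)} .
\end{align*}
A bounded number of the $g_a$ with $a$ near $N$ may be close to poles. However, ${\cal D}$ is linear in each of them, $\Pi$ contains their reciprocals, and $1/\Gamma$ is entire. In an upper bound we may therefore replace them by $[(a+1)/(N-a+1)]^{F_N(k_a)}$, and similarly at the other edge for $\tilde{\cal D}$. The calculation of Eq.~(\ref{Pi}) then gives $\Pi=O(N^{-2\alpha})$, and we have $|w_b|\le CN^{-1}[(N-b+1)/N]^{-F_+}$.

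We put $q=\lfloor F_++1/2\rfloor$ and split ${\cal K}(u,k_b)$ into a Taylor polynomial of degree less than $q$ in $k_b-k_N$ and a remainder. In a nonvanishing term of the Fredholm expansion at most $q$ columns are polynomial. We have $\sum_b|w_b||k_b-k_N|^q=O(1)$ and $\sum_b|w_b|=O(N^{\max(F_+-1,0)}\ln N)$. Hadamard's inequality gives ${\cal D}=O([N^{\max(F_+-1,0)}\ln N]^q)$. Hence $N^{-F_+^2}{\cal D}$ is $O(N^{-F_+^2})$ for $F_+<1/2$ and $O(N^{-1/4}\ln N)$ otherwise. The same holds for $\tilde{\cal D}$ with $F_-$, and Eq.~(\ref{bound}) follows.

Let us derive (II). Since $R\ge K(2Q)/2\pi$ on the Fermi interval, Eq.~(\ref{bound}) implies
\begin{align}
|f_{pp'}|\le C\exp[-C^{-1}(P-P')^2\ln N].
\label{gauss}
\end{align}
Every row sum of $|f|/L$ is therefore $O(1/l_N)$. So is the norm of $f/L$, which proves the first claim. As $\la'\to\la$ at an interior point, we have $A\to\xi(\la)$ and $\alpha/(P-P')^2\to s^2/2$. Consider a nonzero wave number $\kappa\in2\pi\mathbb Z/L$ with $\kappa^2\ln N\to\kappa_1$ and $\kappa t\to\kappa_2$. For the state $|X\ket$, Eqs.~(\ref{asym}) and (\ref{energy}) give
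\begin{align}
\int_{-L/2}^{L/2}\rho(x,t)e^{-i\kappa x}dx\to-\int_0^{2\pi n}\frac{dP}{2\pi n}\,\xi\,e^{-s^2\kappa_1/2-iv\kappa_2}.
\label{mode}
\end{align}
Summing over $\kappa$, with Eq.~(\ref{gauss}) as a majorant, we obtain Eq.~(\ref{profile}). The case $\kappa_1=0$ of Eq.~(\ref{mode}) describes the later relaxation, up to times of order $L$. Each momentum component carries a deficit of $\xi$ particles at velocity $v$, in agreement with the ballistic spreading observed in Ref.~\cite{SB}.

Let us now consider the weak coupling case, in which $Q\to\infty$. We take $\la/Q\to\beta\in(-1,1)$ and $\la'-\la\to\zeta\ge0$. Following Kac and Pollard \cite{KP}, we regard $\hat K=K/2\pi$ as the law of a Cauchy process $X_t$ after unit time. Then $({\cal U}g)(w)$ is the expectation of $\sum_jg(X_j)$ with $X_0=w$, where the sum stops before the first integer time at which $|X_j|>Q$. For $|u|>Q$, $R(u,w)$ is the density of the position at that time. For the continuous process on $(-1,1)$, the Green function and the exit density are \cite{BGR}
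\begin{align}
R_0(w,w')=\frac1\pi\ln\frac{1-ww'+\sqrt{(1-w^2)(1-w'^2)}}{|w-w'|},\qquad
\frac{\sqrt{1-w^2}}{\pi\sqrt{u^2-1}\,|u-w|}.
\label{Riesz}
\end{align}
The operator $R_0$ maps $1$ to $\sqrt{1-w^2}$ and $2w$ to $w\sqrt{1-w^2}$.

Let ${\cal U}_0g$ be the same expectation stopped at the first exit in continuous time. By symmetry, the process is back inside at the next integer time with probability at most $1/2$. Its distance from the ends is then stochastically smaller than $|X_1-X_0|$. If $g\ge0$ and ${\cal U}_0g\le m(d)$ for an increasing function $m$, the Markov property gives
\begin{align}
0\le{\cal U}g-{\cal U}_0g\le2\,\mathbb E\,m(|X_1-X_0|).
\label{restart}
\end{align}
For $g=1$ we may take $m(d)=1+\sqrt{2Qd}$, so that $0\le\xi(w)-\sqrt{Q^2-w^2}\le C\sqrt Q$. In particular $n\sim Q^2/4$ and $\ell_c=\sqrt\gamma\sim2/Q$. After rescaling by $Q$, the sum in ${\cal U}_0$ becomes a time integral. Hence ${\cal U}/Q\to R_0$ on continuous functions, uniformly in the starting point. The exit law converges weakly to the one in Eq.~(\ref{Riesz}), because the process leaves by a jump and has right-continuous paths.

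Next let $g$ be the indicator function ${\bf 1}$ of $[\la,\la']$. After each visit the process stays within unit distance for unit time with a fixed probability. Therefore ${\cal U}_0g(w)\le C\int_{\la-1}^{\la'+1}R_0(w/Q,u/Q)\,du$. Equation (\ref{restart}) bounds $F$ inside the interval, and one further convolution with $\hat K$ bounds it outside:
\begin{align}
F\le C\ln Q\ \text{ everywhere},\qquad
F\le C\sqrt{\frac{1+d}Q}\ \text{ if }d\le\frac{1-|\beta|}2Q,\qquad
F\le\frac C{\sqrt Q}\ \text{ if }|u|\ge Q.
\label{Fbound}
\end{align}
We also have $|F'|\le F$, because $|K'|\le K$. These bounds give ${\cal B}\to1$ and ${\cal J}=O(Q^{-1/2}\ln^2Q)\to0$.

The shape of the soliton comes from the factor $e^{H(\la')-H(\la)}$. Let $F_o$ be the restriction of $F$ to $|u|>Q$. Equation (\ref{R}) reads $F-\hat K*F=\hat K*({\bf 1}-F_o)$, so that $\int F_o=\la'-\la$. We iterate this equation and use $\hat K^{*j}(u)=j/\pi(j^2+u^2)$. Taking the Hilbert transform, we find
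\begin{align}
(H+H_o)(u)=\int\varphi(w-u)({\bf 1}-F_o)(w)\,dw,\qquad
\varphi(u)=\sum_{j\ge1}\frac u{u^2+j^2}=\frac12\frac d{du}\ln\frac{\sinh\pi u}{\pi u}.
\end{align}
Here $|\varphi|\le\pi/2$ and $\varphi'(u)\to0$ for large $|u|$. Also $H_o=O(1/Q)$ near $\la$. With Eq.~(\ref{Fbound}) we conclude that
\begin{align}
e^{H(\la')-H(\la)}\to\frac{\pi\zeta}{\sinh\pi\zeta},\qquad |H(u)|\le C+CQ^{-1/2}\ln\big(1+1/d(u)\big).
\label{H}
\end{align}

We now show that $D_+D_-\to1$. Since $R\le\xi/\pi\le CQ$, removing the regions $d(w)<Q^{-10}$ and $d(u)<Q^{-10}$ from Eq.~(\ref{T}) changes $T$ by $o(1)$ in norm. Elsewhere $H$ is bounded and $R(u,w')\,du$ is a probability measure, so that $|T(w,w')|\le C\min(1,F(w))/d(w)$. Thus $\|T\|=O(1)$, and the region $d(w)<\epsilon Q$ contributes $O(\sqrt\epsilon)+o(1)$ to the norm.

After rescaling, $F$ converges weakly to $F_0=\zeta R_0(\cdot,\beta)$. Hence $e^{H(u)}$ converges off the cut to $Y(u)=\exp\int_{-1}^1F_0(w)\,dw/(w-u)$. Its jump $e^H\sin\pi F$ across the cut converges weakly to $\im Y(w+i0)$. By dominated convergence in the Fredholm series, $D_+$ tends to $\det(1-T_0)$ with
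\begin{align*}
T_0(w,w')=\frac1\pi\im Y(w+i0)\;\mathbb E_{w'}\frac1{Y(u)(w-u)},
\end{align*}
where $u$ has the exit density (\ref{Riesz}) from $w'$. We claim that
\begin{align}
\det(1-T_0)=\exp\int_{-1}^1\frac{wF_0(w)}{1-w^2}\,dw .
\label{linear}
\end{align}

By the same majorant we may cut $F_0$ off smoothly near $\pm1$. The expectation in $T_0$ is analytic in $w$ and $w'$ near the support. Every integral in the Fredholm series is then a contour integral of $Y$, and the determinant is continuous under weak convergence of $F_0$ with bounded $L^1$ norm. It thus suffices to take for $F_0$ a finite sum of indicator functions of intervals $[y_a,x_a]$ with distinct endpoints. Then $Y(u)=\prod_a(x_a-u)/(y_a-u)$, and $T_0$ reduces to a finite matrix. By Eqs.~(\ref{interp}) and (\ref{Riesz}), the product of the Cauchy matrix $1/(x_a-y_b)$ and $1-T_0$ has the entries
\begin{align*}
\frac1{x_a-y_b}-\mathbb E_{y_b}\frac1{x_a-u}=\frac{\sqrt{1-y_b^2}}{\sqrt{1-x_a^2}}\,\frac1{x_a-y_b}.
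\end{align*}
Hence $\det(1-T_0)=\prod_a\sqrt{(1-y_a^2)/(1-x_a^2)}$, which is Eq.~(\ref{linear}). For $D_-$ the roles of $x_a$ and $y_a$ are exchanged. The limits of $D_\pm$ are therefore positive and reciprocal, and we obtain
\begin{align}
A/\xi(\la)\to\pi\zeta/\sinh\pi\zeta .
\label{classical}
\end{align}

Let us calculate the exponent $\alpha$. Differentiating the integral equations for $\xi$ and $\eta$ gives
\begin{align}
\xi'=\xi(Q)(R_--R_+),\qquad \eta'=2\xi-\eta(Q)(R_++R_-),\qquad \partial_Q\xi=\xi(Q)(R_++R_-).
\label{deriv}
\end{align}
Integrating the last two relations, we get $\xi(Q)\eta(Q)=2\pi n$ and $\xi(Q)^2=\pi\,dn/dQ$. Since $\xi(Q)$ increases with $Q$ and $n\sim Q^2/4$, it follows that $\xi(Q)^2\sim\pi Q/2$ and $\eta(Q)\sim Q\xi(Q)$.

The limits $\xi/Q\to\sqrt{1-\beta^2}$ and $\eta/Q^2\to\beta\sqrt{1-\beta^2}$ may be differentiated in $\beta$. To see this, restrict ${\cal U}g$ to the interval and write it as $\sum_{j\ge0}\hat K^{*j}*(g-g_o)$. Here $g$ is restricted to the interval, $g_o$ is supported outside, and $\int|g_o|\le\int|g|$. We have $|\partial^m\hat K^{*j}(u)|\le C(j+|u|)^{-m-1}$. For linear $g$ the second derivative of the sum contains only $g_o$ and boundary terms, so $\xi''=O(1/Q)$ and $\eta''=O(1)$ for $\beta$ in compact subsets of $(-1,1)$. In particular $v/Q\to\beta$ and $dv/dP=O(1/Q)$ there. Equation (\ref{deriv}) then gives $2\xi(Q)R_\pm\to(1\pm\beta)/\sqrt{1-\beta^2}$, and hence
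\begin{align}
\alpha\sim(\la'-\la)^2\,\frac{\sqrt\gamma}{4\pi}\,\frac{1+\beta^2}{1-\beta^2}.
\label{alpha}
\end{align}

We must also follow the dependence of the error in Eq.~(\ref{asym}) on $Q$. The contraction constants differ from one by at least an inverse power of $Q$, so the constants in the additive errors above are bounded by powers of $Q$. By Eq.~(\ref{Fbound}), $|F'|\le F$, and $1\le\xi\le CQ$, the function $S$ is $O(\ln^2Q)$. So is $F\Lambda$, apart from the edge logarithms displayed in Eq.~(\ref{weights}). The Lipschitz constant of the determinant is bounded because $\|T\|=O(1)$. The error in the bracket of Eq.~(\ref{asym}) is therefore $O(e^{C\ln^2Q}N^{-1/8})$, which vanishes under the assumptions of (III). With $\kappa=P-P'\sim\zeta\xi$, Eqs.~(\ref{classical}) and (\ref{alpha}) give, for $\zeta>0$,
\begin{align}
\frac{f_{pp'}}{\xi}\to\frac{\pi\zeta}{\sinh\pi\zeta}\,e^{-2\zeta^2\bra g^2\ket}
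=\lim\frac n\xi\int\Sigma_\beta(x/\ell_c)e^{-i\kappa x}dx ,
\label{FT}
\end{align}
and $f_{pp'}/\xi$ stays bounded for bounded $\zeta$. Thus the form factor becomes the Fourier transform of the blurred soliton.

Equation (\ref{FT}) does not cover the ends $\beta=\pm1$ of the branch. To discard them, we show that no superposition of type II states has a local density much larger than $n$. We first need $dv/dP=O(1)$ on the whole branch, and by symmetry it remains to treat $\la\ge Q/2$. For $0\le u_0\le Q$, the function $R_-(2u_0-u)-R_-(u)$ on $[u_0,Q]$ solves an integral equation with a nonnegative source and the nonnegative kernel $\hat K(u-w)-\hat K(2u_0-u-w)$. It is therefore nonnegative. Hence $R_-(w)\ge R_-(\la)$ for $|w|\le\la$, and $R_-(\la)\le\xi(Q)/Q$. The function $[v(Q)-v]\xi$ vanishes at $Q$, and by Eq.~(\ref{deriv}) its derivative is $2\eta(Q)R_--2\xi=O(Q)$. Moreover $|\xi'|\le\xi$. The bound $\xi\ge\sqrt{Q^2-\la^2}$, inserted once in the equation for $\xi$, gives $\xi^2\ge Q(1+d)/C$. We conclude that $|dv/dP|=|v'|/\xi=O(1)$.

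Let $\chi$ be the convolution of a Fej\'er kernel and a Lorentzian of unit mass, chosen so that $|\chi'|\le\chi/\ell_c$ and its Fourier transform vanishes for $|\kappa|>1/\ell_c$. Let ${\cal X}\ge n$ be the norm of $\int\chi\hat\rho$ projected onto the type II states. In terms of the Bose field $\hat\psi$, conservation of particle number and momentum gives $\partial_t^2\hat\rho=\partial_x^2({\cal T}-\partial_x^2\hat\rho)$, with ${\cal T}=4\partial_x\hat\psi^\dagger\partial_x\hat\psi+2\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi$. Thus
\begin{align}
\bra P'|{\cal T}|P\ket=\Big[\Big(\frac{E_p-E_{p'}}{P-P'}\Big)^2-(P-P')^2\Big]\bra P'|\hat\rho|P\ket\quad(p\ne p'),
\label{stress}
\end{align}
while $\bra P|{\cal T}|P\ket\le4E_p/L=O(n^2)$.

The matrix of $\int\chi\hat\rho$ is tridiagonal in blocks of momentum width $1/\ell_c$. We have $|v|\le2Q$ and $dv/dP=O(1)$. On two adjacent blocks, $v$ as a function of $P$ therefore has a Fourier representation with $L^1$ norm $O(Q)$. Entrywise multiplication by the mean of $v$ in Eq.~(\ref{energy}) is then a superposition of left and right multiplications by diagonal unitary matrices, and it increases the norm by a factor $O(Q)$. The same bound holds for multiplication by $P-P'$. The error in Eq.~(\ref{energy}) costs at most $\sqrt N$ times its size and is negligible. Hence the projection of $\int\chi{\cal T}$ has norm at most $Cn{\cal X}$.

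For a lower bound we use local exclusion \cite{LS}. In an interval of length $\ell\le1$ with Neumann ends, two particles have energy at least $2c_1/\ell$, where $c_1>0$ is a constant. Summing over pairs, $m$ particles have energy at least $c_1(m-1)/\ell$. Dividing the ring into such intervals with $\ell\ll\ell_c$, we get $\int\chi{\cal T}\ge(c_1/\ell)(\int\chi\hat\rho-2/\ell)$. Therefore $(c_1/\ell)({\cal X}-2/\ell)\le Cn{\cal X}$. Choosing $1/\ell$ close to $2Cn/c_1$, we obtain ${\cal X}=O(n)$.

We can now complete the proof of (III). Since $\hat\rho\ge0$, any test function bounded by a multiple of $\chi$ has a projected density of norm $O(n)$. We may therefore approximate the test function by a Schwartz function whose Fourier transform has compact support. We may also remove from the state a part of squared norm $\epsilon$, with an error $O(\sqrt\epsilon)$. We remove the ends of the branch from $|X\ket$, and the tails from the Gaussian packet. All remaining pairs have $\zeta$ bounded and $\beta$ away from $\pm1$, so Eq.~(\ref{FT}) applies. The sum over $P-P'$ in Eq.~(\ref{rho}) becomes an integral because $L/\ell_c\to\infty$.

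For $|X\ket$ we have $dP/2\pi n\to(2/\pi)\sqrt{1-\beta^2}\,d\beta$ and $\ell_cv\to2\beta$, which gives Eq.~(\ref{average}). For the Gaussian packet, the sum of $\phi_{p'}^*\phi_p$ at fixed $P-P'$ tends to one because $\Delta\gg1/\ell_c$. By Eq.~(\ref{energy}) the phase in the moving frame is $O(\Delta t)$ and tends to zero. This gives Eq.~(\ref{single}).

The strong coupling case provides an independent check of Eq.~(\ref{A}). We restore $c$. To first order in $1/c$ we have $F=(\la'-\la)/\pi c$, and only the factor $e^{H(\la')-H(\la)}$ contributes to $A/\xi$. For $\la'=-\la$ and small $\kappa=P-P'$ this gives $A/\xi\simeq1-2\kappa^2/(\pi^2n^2\gamma)$. The corresponding variance $4/(\pi^2n^2\gamma)$ is the law that Shamailov and Brand fitted to their numerical data \cite{SB}.

In conclusion, we have obtained analytically the density profile of superposed type II excitations in the large 1D Bose gas. At any fixed finite coupling the equal-weight notch has a width of order $\sqrt{\ln N}$ and a depth of order $1/\sqrt{\ln N}$, and it relaxes ballistically. No other choice of weights gives a depth of larger order. At weak coupling the Bethe ansatz yields the dark soliton, and the crossover between the two behaviors is governed by $\sqrt\gamma\ln N$. The weak coupling result concerns the locally averaged density and requires $\ln N\gg(\ln\gamma)^2$. Pointwise convergence, the phase profile, and the conjecture of Ref.~\cite{KMS} at fixed $L/\ell_c$ are not established here.

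\begin{thebibliography}{99}
\bibitem{Wadati} M. Wadati and M. Sakagami, J. Phys. Soc. Jpn. {\bf 53}, 1933 (1984).
\bibitem{Sato} J. Sato, R. Kanamoto, E. Kaminishi, and T. Deguchi, Phys. Rev. Lett. {\bf 108}, 110401 (2012); arXiv:1112.4244.
\bibitem{Sato2} J. Sato, R. Kanamoto, E. Kaminishi, and T. Deguchi, New J. Phys. {\bf 18}, 075008 (2016); arXiv:1602.08329.
\bibitem{SB} S. S. Shamailov and J. Brand, Phys. Rev. A {\bf 99}, 043632 (2019); arXiv:1805.07856.
\bibitem{KMM} E. Kaminishi, T. Mori, and S. Miyashita, arXiv:1811.00211.
\bibitem{SVC} A. Sarvi, C. Vianello, and J.-S. Caux, arXiv:2610.04492.
\bibitem{KMS} K. Kaneko, K. Motegi, and J. Sato, arXiv:2611.25343.
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963); E. H. Lieb, Phys. Rev. {\bf 130}, 1616 (1963).
\bibitem{IT} M. Ishikawa and H. Takayama, J. Phys. Soc. Jpn. {\bf 49}, 1242 (1980).
\bibitem{Slavnov} N. A. Slavnov, Theor. Math. Phys. {\bf 79}, 502 (1989); {\bf 82}, 273 (1990).
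\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, arXiv:0903.2916; arXiv:1003.4557.
\bibitem{Kozlowski} K. K. Kozlowski, arXiv:1105.1052.
\bibitem{Shashi} A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, arXiv:1010.2268.
\bibitem{DP} J. De Nardis and M. Panfil, arXiv:1611.00194; arXiv:1712.06581.
\bibitem{Anderson} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{Yang} C. N. Yang and C. P. Yang, J. Math. Phys. {\bf 10}, 1115 (1969).
\bibitem{GK} M. Gaudin, {\it La fonction d'onde de Bethe} (Masson, Paris, 1983); V. E. Korepin, Commun. Math. Phys. {\bf 86}, 391 (1982).
\bibitem{KP} M. Kac and H. Pollard, Can. J. Math. {\bf 2}, 375 (1950).
\bibitem{BGR} R. M. Blumenthal, R. K. Getoor, and D. B. Ray, Trans. Am. Math. Soc. {\bf 99}, 540 (1961).
\bibitem{LS} D. Lundholm and J. P. Solovej, Ann. Henri Poincar\'e {\bf 15}, 1061 (2014).
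\end{thebibliography}
\end{document}
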